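# Almost True News: Multiplicity and Uniqueness of Firm Disclosures under Uncertain Veracity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study voluntary disclosure ahead of external news that is either true or pure noise, in the model of Libgober, Michaeli and Wiedman (2023). We characterize all equilibria without assuming log-concavity. Each has a non-monotonic price and less disclosure than there would be without news. Contrary to the uniqueness result stated for this model, there is always a continuum of equilibria, including strict ones that are not threshold rules. The conjecture that such strategies cannot arise when the manager chooses her timing is also false. Our main result restores uniqueness for early disclosure. If true news carries a small measurement error, then under mild regularity there is exactly one equilibrium among all mixed strategies. Its threshold converges to an explicit limit that is independent of the error distribution and lies strictly below the threshold predicted earlier. We prove that both thresholds increase with the probability that news is true, and we find their exact ranges.

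**Keywords:** uncertain veracity, voluntary disclosure, price non-monotonicity, equilibrium selection, global games

**JEL:** C72, D82, D83, G12

## 1 Introduction

A manager who holds back information knows that others may soon speak about her firm. An analyst, a journalist or an anonymous account may report the very number she withheld, and investors must then decide whether to believe it. Their answer depends on whether they think she would have announced that number herself. Her decision, in turn, depends on whether the report will be believed. Does this circle determine what firms disclose?

Libgober, Michaeli and Wiedman (2023), henceforth LMW, add a truth-or-noise public signal to the disclosure model of Dye (1985). For log-concave priors, their Proposition 4 states that a manager who moves before the news follows a unique threshold rule, that the threshold lies between the no-news threshold and the prior mean, and that the price after silence is non-monotonic in the news. They find numerically, for a uniform prior, that the threshold rises with the probability that news is true. For the game with flexible timing they conjecture that non-threshold equilibria do not exist.

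We first solve the early-disclosure game for every continuous positive prior density with a finite mean. Price non-monotonicity and crowding out hold in *every* equilibrium, pure or mixed (Proposition 1). Uniqueness, however, fails at all parameter values. There is a band of firm values at which silence and disclosure are both self-fulfilling, so a better firm may be silent while a worse one discloses (Proposition 2). Flexible timing does not remove the problem, and the conjecture is false (Proposition 4).

Our main result, Proposition 5, shows that the early multiplicity depends on true news being *exactly* true. With a small measurement error, the credibility of a report depends on the behavior of neighboring firm values, and the band collapses to a point. Exactly one equilibrium remains. It is a threshold rule, and its price is non-monotonic. The limiting threshold does not depend on the error distribution, and it involves strictly more disclosure than LMW's.

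We also prove the comparative static that LMW observed numerically, for their threshold and for ours, and we replace their upper bound with the optimal one (Proposition 3). External news always raises the threshold by less than halving the probability that the manager is informed would. For LMW's threshold, the factor one half cannot be improved.

## 2 Related Literature

The closest work is LMW, whose results we cite by their arXiv numbering. The model, the pricing formula and the insight that silence makes favorable news less credible are theirs. They also note that different tie-breaking rules produce different thresholds, but they conclude that these exhaust the early equilibria. The slope bound behind that conclusion (their Lemma B.9) holds along each branch of the price function and fails when the price moves from the lower branch to the upper one. They introduce measurement error in their Section 6.1, where they prove non-monotonicity for an exogenously given threshold. We solve for the equilibrium of that model.

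The benchmark is due to Dye (1985) and Jung and Kwon (1988), and we use the minimum principle of Acharya, DeMarzo and Kremer (2011). Frenkel, Guttman and Kremer (2020) study outside information that is known to be accurate. Frenkel, Guttman and Kremer (2024) let the accuracy of news be positively correlated with the manager's information endowment and obtain an equilibrium in mixed strategies. We keep the two independent. Quigley and Walther (2024) study strategic complementarities that outside signals create in costly disclosure. Banerjee, Marinovic and Smith (2021) find that precise investor information can destroy threshold equilibria, as it does in our Proposition 6. Bertomeu, Cheynel and Hu (2026) add noise to the firm's own message rather than to outside news.

Our selection argument adapts the method of global games (Carlsson and van Damme 1993; Frankel, Morris and Pauzner 2003; Morris and Shin 2003). From that literature we take the comparison with extreme cutoffs and the uniform, or Laplacian, belief of the marginal type. Here there is a single manager and the game is not supermodular, so those theorems do not apply directly.

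## 3 Model and Benchmark

**Players and payoffs.** A manager ("she") maximizes the expected price of a firm with value $v$. Investors price the firm at its conditional expected value. The prior $G$ has a finite mean $\mu$. Its density $g$ is continuous and positive on a possibly unbounded interval $(a,b)$ and zero elsewhere. Log-concavity is assumed only where stated.

**Information structure.** With probability $p\in(0,1)$ the manager learns $v$ and can disclose it verifiably, in which case the price is $v$. Otherwise she must be silent. With probability $q\in(0,1)$ a public signal is veracious, $s=v$. Otherwise $s$ is an independent draw from $G$. Value, endowment and veracity are independent, and veracity is unobserved. We write
$$r=1-p,\qquad k=\frac{1-q}{q}.$$

**Timeline and strategies.** Except in Section 5.2, the manager decides before $s$ arrives and disclosure is free. A strategy is a Borel function $w:(a,b)\to[r,1]$ giving the total probability that a firm of value $v$ is silent. Thus $w(v)=1$ if the informed type $v$ withholds, and $w(v)=r$ if she discloses. The threshold strategy $w_t$ equals $1$ for $v\le t$ and $r$ for $v>t$. The probability of silence and the mean value of silent firms are
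$$W=\mathbb E[w(v)],\qquad m=\mathbb E[v\,w(v)]/W.$$

**Equilibrium.** Let $P(s)$ be the Bayesian price after silence, and let $D(v)=\mathbb E[P(s)\mid v]-v$ be the gain from silence. A strategy is an equilibrium if $w(v)=1$ whenever $D(v)>0$ and $w(v)=r$ whenever $D(v)<0$. It is *strict* if no type is indifferent.

**Benchmark.** Define
$$J(t)=\mathbb E(t-v)^+-r\,\mathbb E(v-t)^+=r(t-\mu)+p\,\mathbb E(t-v)^+ .$$
Since $J'=r+pG>0$, this function has a unique zero $v^B=v^B(p)\in(a,\mu)$, which is the equilibrium threshold without news. A pointwise comparison shows that every strategy satisfies
$$W(t-m)=\mathbb E[w(v)(t-v)]\le J(t),\quad\text{with equality if }w=w_t. \tag{1}$$
Setting $t=m$ gives the minimum principle, $m\ge v^B$.

## 4 Investor Beliefs and Market Prices

The joint density of silence and the signal $s$ is $qw(s)g(s)+(1-q)Wg(s)$, and the first term comes from veracious signals. Hence
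$$P(s)=m+\lambda(w(s))(s-m),\qquad \lambda(\omega)=\frac{\omega}{\omega+kW}. \tag{2}$$
As in LMW, this formula is imposed at every $s$. Any other version of the conditional expectation changes the payoffs of only a null set of types.

We call $\lambda$ the *credibility* of the signal. Its extreme values and its average are
$$\lambda_r=\lambda(r),\qquad \lambda_1=\lambda(1),\qquad \lambda_*=\frac1p\int_r^1\lambda(\omega)\,d\omega .$$
Let $\bar P=\int P\,dG$ be the expected price after a non-veracious signal, and let $K=(1-q)(\bar P-m)$. Then
$$D(v)=qP(v)+(1-q)\bar P-v=K-\big(1-q\lambda(w(v))\big)(v-m). \tag{3}$$
The next identity makes the model solvable for general priors.

**Lemma 1.** *Every pure strategy satisfies $\bar P-m=\lambda_r\lambda_1(\mu-m)$. Every strategy with $w=1$ below $m$ satisfies*
$$\lambda_r\lambda_1(\mu-m)\le \bar P-m\le\lambda_1(\mu-m).$$

## 5 Disclosure Incentives

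### 5.1 Early Disclosure

By (3), a type $v>m$ gains more from silence when investors expect *that same type* to be silent, because a true report about her is then more credible. For $\omega\in[r,1]$, let
$$\ell_\omega=m+\frac{K}{1-q\lambda(\omega)} .$$

**Proposition 1 (All early equilibria).** *A strategy is an equilibrium if and only if $K>0$ and:*

1. *types below $\ell_r$ withhold and types above $\ell_1$ disclose;*
2. *each $v\in[\ell_r,\ell_1]$ satisfies $w(v)\in\{r,1\}$ or $v=\ell_{w(v)}$.*

*In every equilibrium $v^B<\ell_r<\ell_1<\mu$. The price is non-monotonic in $s$, even after any modification on a null set.*

To locate the threshold equilibria, put $W=r+pG(t)$ and define
$$\Gamma_\omega(t)=\frac1r\left[k(1+r+kW)+\frac{(1+kW)(r+kW)}{\omega+kW}\right],\qquad \Gamma_*(t)=\frac1p\int_r^1\Gamma_\omega(t)\,d\omega .$$

**Lemma 2.** *Under the strategy $w_t$, for $j\in\{r,*,1\}$,*
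$$K-(1-q\lambda_j)(t-m)=(1-q)\lambda_r\lambda_1\,\big[\mu-t-J(t)\Gamma_j(t)\big]. \tag{4}$$
*The right side has exactly one zero. This zero lies in $(v^B,\mu)$, and the derivative there is negative. The zeros for $j=r,*,1$ are ordered as $\underline v<v^*<\overline v$.*

LMW's threshold $v^E$ makes the marginal type indifferent when she is expected to be silent. It is therefore $\overline v$.

**Proposition 2 (Multiplicity).**

1. *The strategy $w_t$ is an equilibrium if and only if $t\in[\underline v,\overline v]$.*
2. *Each $t\in(\underline v,\overline v)$ has a neighborhood such that every pure strategy that agrees with $w_t$ outside it is a strict equilibrium.*
3. *The highest probability of disclosure over all equilibria, pure or mixed, is $p(1-G(\underline v))$.*

No tie-breaking rule can remove a strict equilibrium. For an example, take the parameters of LMW's Figure 4: $G$ uniform on $(0,1)$, $p=0.9$ and $q=0.75$. Then $v^B\approx0.240$, $\underline v\approx0.283$, $v^*\approx0.306$ and $\overline v\approx0.320$. Withholding exactly on $(0,0.29]\cup[0.30,0.31]$ gives $\ell_r\approx0.283$ and $\ell_1\approx0.321$, so it is a strict equilibrium.

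**Proposition 3 (Crowding out and its exact size).** *Each of $\underline v$, $v^*$ and $\overline v$ is strictly increasing in $q$ and strictly decreasing in $p$. As $q$ ranges over $(0,1)$, each ranges over exactly the interval $\big(v^B(p),v^B(p')\big)$, where respectively*
$$p'=\frac{p}{2-p},\qquad p'=\frac{p}{1+p/\ln(1/r)},\qquad p'=\frac p2 .$$

In particular, the bound $v^E<\mu$ improves to $v^E<v^B(p/2)$, which is the best bound independent of $q$ for every prior and every $p$.

### 5.2 Dynamic Disclosure

Now let the manager disclose before the news at cost $c^E\ge0$, or after it at cost $c^L\ge0$. Let $T$ be the set of types who wait. A type in $T$ discloses late if and only if $v>P(s)+c^L$. Bayes' rule becomes
$$\omega(s)\big(s-P(s)\big)=k\,\Phi_T(P(s)),\qquad \Phi_T(x)=r(x-\mu)+p\int_{T\cap(-\infty,\,x+c^L]}(x-v)\,dG(v). \tag{5}$$
Here $\omega(s)=1$ if type $s$ waits and is silent after the signal $s$, and $\omega(s)=r$ otherwise.

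LMW (Appendix B.5, item 4) conjecture that this game has no equilibrium that combines a non-threshold early strategy with a discontinuous late threshold. Let $\bar c=(1-q)(b-\mu)$. This is the discount that the best firm suffers after true news when no firm is expected to disclose.

**Proposition 4 (Dynamic multiplicity).** *Let $g$ be log-concave on a bounded interval. Suppose $c^L>0$ and $\min\{c^E,c^L\}\le\bar c$.*

1. *There is a continuum of pure equilibria with distinct outcomes and non-monotonic prices.*
2. *If $c^E\le\bar c<c^L$, they can be chosen so that early disclosure is not a threshold rule.*
3. *If in addition both costs are close enough to $\bar c$, then disclosure occurs at both dates with positive probability, and the late threshold $\min\{\sup T,\,P(s)+c^L\}$ is discontinuous in $s$.*

The conjecture thus fails on an open set of costs, for every such prior and all $p$ and $q$.

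## 6 Signal Structure

We return to early disclosure and adopt the signal of LMW's Section 6.1. A veracious signal is now $s=v+\eta\varepsilon$, where $\eta>0$ and the independent error $\varepsilon$ has a log-concave density $f$ with distribution function $F$. With $f_\eta(x)=f(x/\eta)/\eta$, the price is
$$P(s)=m+\frac{\int (v-m)w(v)g(v)f_\eta(s-v)\,dv}{\Delta(s)},\qquad \Delta(s)=\int w(v)g(v)f_\eta(s-v)\,dv+kWg(s). \tag{6}$$
Signals with $\Delta(s)=0$ have probability zero for every type, and we set $P=m$ there.

**Proposition 5 (Unique equilibrium with measurement error).** *Suppose $g$ is bounded and is monotone near each infinite endpoint of its support.*

1. *Let $\zeta>0$. For all sufficiently small $\eta$ an equilibrium exists. In every equilibrium, types below $v^*-\zeta$ withhold, types above $v^*+\zeta$ disclose, and the price is non-monotonic.*
2. *If $g$ is also continuously differentiable near $v^*$, then for all sufficiently small $\eta$ there is exactly one equilibrium among all mixed strategies, up to the action of a single type. It is a threshold rule.*

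*The limit $v^*$ does not depend on $f$. It is the unique solution of*
$$r(\mu-t)=J(t)\left[k(1+r+kW)+\frac{(1+kW)(r+kW)}{p}\ln\frac{1+kW}{r+kW}\right],\qquad W=r+pG(t).$$

The opening hypothesis holds for every log-concave density and for every bounded density on a bounded interval.

To see why $v^*$ is selected, note that investors now assess a signal $s$ through the local silence rate $u(s)=\mathbb E[w(s-\eta\varepsilon)]$. Under a threshold $t$, the marginal type faces
$$u(t+\eta\varepsilon)=r+p\,(1-F(\varepsilon)), \tag{7}$$
which is uniform on $[r,1]$ for every error distribution. She therefore expects the average credibility $\lambda_*$, whereas LMW's threshold gives her the maximal credibility $\lambda_1$.

The error must be small, and how small depends on $q$. This remains so under log-concavity.

**Proposition 6 (Small error is needed).** *Let $v$ be uniform on $(0,1)$, let $\varepsilon$ be uniform on $[-1,1]$, and let $p=1/2$. For each $\eta\in(0,1/20]$, there is no threshold equilibrium when $q$ is sufficiently close to $1$.*

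## 7 Empirical Implications

First, for firms that decide before the news, price non-monotonicity after silence can be tested without assuming log-concavity or choosing among equilibria.

Second, in the selected equilibrium, firms that expect coverage from more reliable sources disclose less beforehand, whatever the distribution of values.

Third, a researcher who infers $p$ from an observed threshold using the benchmark model will underestimate it. By Proposition 3, the true value is less than twice the estimate.

## 8 Conclusion

When true news is exact, beliefs about its credibility are self-fulfilling over a band of firm values, and disclosure is indeterminate. A small measurement error selects a single early threshold and preserves both price non-monotonicity and crowding out.

Two questions are not settled here. We do not know whether log-concave priors give a unique equilibrium at every error size, although Proposition 6 shows that it could not always be a threshold rule. We also do not analyze measurement error in the dynamic game.

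## A Proofs

**Proof of Lemma 1:** By (2), $\bar P-m=\mathbb E[\lambda(w)(v-m)]$. Let $L$ be the affine function that agrees with $\lambda$ at $r$ and $1$. Its intercept is $(\lambda_r-r\lambda_1)/p=\lambda_r\lambda_1$. Since $\mathbb E[w(v-m)]=0$,
$$\mathbb E[L(w)(v-m)]=\lambda_r\lambda_1(\mu-m).$$
This proves the claim for pure strategies. As $\lambda$ is concave and increasing, $L(w)\le\lambda(w)\le\lambda_1$, with equality throughout where $w=1$. If $w=1$ below $m$, multiplying by $v-m$ preserves both inequalities, and we integrate. ∎

**Proof of Proposition 1:** Suppose an equilibrium has $K\le0$. By (3), $w=r$ above $m$. Since $\mathbb E[w(v-m)]=0$,
$$\bar P-m=\mathbb E\big[\big(\lambda(w)-\lambda_rw/r\big)(v-m)\big]. \tag{8}$$
The first factor is zero at $w=r$ and negative for $w>r$. So (8) is nonnegative, and $K=0$. Then (3) gives $w=1$ below $m$, which makes (8) strictly positive. This is a contradiction.

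When $K>0$, $\ell_\omega$ is strictly increasing in $\omega$ and $D(v)$ has the sign of $\ell_{w(v)}-v$. This gives the characterization. Moreover $\ell_r>m\ge v^B$, and Lemma 1 gives $0<\ell_1-m<K/(1-q)\le\lambda_1(\mu-m)$. Hence $\ell_1<\mu$.

The price is strictly increasing below $\ell_r$, so it remains to find a drop. Let $y\in[\ell_r,\ell_1]$ be the essential supremum of $\{w>r\}$. If $y=\ell_r$, the price falls at $y$ by $(\lambda_1-\lambda_r)(y-m)$, up to null sets. If $y>\ell_r$, every left neighborhood of $y$ contains a set of positive measure on which $D\ge0$, while $D\le-(1-q\lambda_r)(y-\ell_r)$ almost everywhere above $y$. Since $qP(v)=D(v)+v-(1-q)\bar P$, the price again falls by a discrete amount. ∎

**Proof of Lemma 2:** We have
$$\frac{1-q\lambda(\omega)}{1-q}=1+\frac{W}{\omega+kW},\qquad \frac1{\lambda_r\lambda_1}=\frac{(1+kW)(r+kW)}r=1+\frac{kW(1+r+kW)}r .$$
The product of these two quantities is $1+W\Gamma_\omega$. Together with $K=(1-q)\lambda_r\lambda_1(\mu-m)$ and $W(t-m)=J(t)$, this gives (4) for every $\omega$. Averaging over $\omega$ gives the case $j=*$.

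Because $\omega\ge r$, the ratio $(r+kW)/(\omega+kW)$ is nondecreasing in $kW$. So $\Gamma_\omega$ is positive, strictly increasing in $t$ and in $k$, and strictly decreasing in $\omega$. The bracket in (4) is therefore positive for $t\le v^B$, has derivative at most $-1$ for $t\ge v^B$, and is negative at $\mu$. The ordering of the zeros follows from $\Gamma_r>\Gamma_*>\Gamma_1$. ∎

**Proof of Proposition 2:** For $t\in(a,b)$, the strategy $w_t$ has $m<\mu$, so $K>0$. By Proposition 1 it is an equilibrium exactly when $\ell_r\le t\le\ell_1$. By Lemma 2 this means $\underline v\le t\le\overline v$.

If $\underline v<t<\overline v$, then $\ell_r<t<\ell_1$. For pure strategies, Lemma 1 makes $\ell_r$ and $\ell_1$ continuous functions of $(W,m)$. So for small $\delta$, every pure modification of $w_t$ on $(t-\delta,t+\delta)$ has $\ell_r<t-\delta$ and $t+\delta<\ell_1$. All withholding types then lie strictly below $\ell_1$, and all disclosing types lie strictly above $\ell_r$. This proves part 2.

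In any equilibrium the probability of disclosure is $1-W$. Choose $t$ with $r+pG(t)=W$. Since $w=1$ below $\ell_r$, we have $t\ge\ell_r$. By Lemma 1,
$$0\ge K-(1-q\lambda_r)(t-m)\ge(1-q)\lambda_r\lambda_1(\mu-m)-(1-q\lambda_r)(t-m).$$
The last expression is increasing in $m$. By (1), $m$ is at least the mean of silent firms under $w_t$. Hence (4) is nonpositive at $t$ for $j=r$, and $t\ge\underline v$. ∎

**Proof of Proposition 3:** At each of the three zeros $J>0$. Raising $q$ lowers $k$ and hence $\Gamma_j$, so the zero moves strictly to the right.

For the effect of $p$, write $\omega=r+pz$ with $z\in[0,1]$ fixed, and
$$\Gamma_\omega=k\,\frac{1+r+kW}{r}+\frac{r+kW}{r}\left(1+\frac{1-\omega}{\omega+kW}\right).$$
As $p$ rises with $t$ fixed, $1/r$ and $W/r$ rise while $\omega$ and $W$ weakly fall. Thus $\Gamma_\omega$ rises, as does its average over $z$. So does $J$. The zero therefore moves strictly to the left.

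The zeros are continuous in $k$. As $k\to\infty$, $\Gamma_j\ge k\to\infty$, so they tend to $v^B$. As $k\to0$, $\Gamma_j\to1/\omega_j$ uniformly in $t$, where $\omega_r=r$, $\omega_*=p/\ln(1/r)$ and $\omega_1=1$. The limiting equation $\omega_j(\mu-t)=J(t)$ reads
$$(r+\omega_j)(t-\mu)+p\,\mathbb E(t-v)^+=0 .$$
Dividing by $1+\omega_j$ gives the benchmark equation for $p'=p/(1+\omega_j)$. ∎

**Proof of Proposition 4:** Fix $\alpha\in(r,1)$ and $h\ge0$. For $(y,e)$ in the rectangle $Q=[v^B,b]\times[a,b]$, put
$$S=(a,y]\setminus(y-2h,y-h),\qquad T=S\cup(a,e],\qquad \Phi=\Phi_T .$$
Types in $T$ will wait, and those in $S$ will also be silent after true news. Let
$$P_\omega(s)=\max\{x:\ x+k\Phi(x)/\omega\le s\}.$$
This is the largest solution of $\omega(s-x)=k\Phi(x)$, and it lies in $[a,b]$ when $s$ does. Set $P=P_1$ on $S$ and $P=P_r$ elsewhere. Define
$$U(v)=\int\max\{P(s),v-c^L\}\,dG(s),\qquad R^E(v)=\frac{v-c^E-(1-q)U(v)}q,$$
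and let $R(v)=\max\{v-c^L,R^E(v)\}$. The gain from waiting has the sign of $\max\{P(v),v-c^L\}-R^E(v)$. Since $U$ has slope in $[0,1]$, both $R^E$ and $R$ have slope at least one.

*Step 1: a fixed point.* Let
$$Z_1=\alpha(y-R(y))-k\Phi(R(y)),\qquad Z_2=e-c^L-R^E(e).$$
The function $\Phi$ depends continuously on $(y,e,h)$, uniformly on bounded sets. A change of at most $\xi$ in $k\Phi/\omega$ leaves the new $P_\omega(s)$ between the old $P_\omega(s-\xi)$ and $P_\omega(s+\xi)$. Being monotone, $P_\omega$ is continuous almost everywhere. By bounded convergence, $U$, $R^E$ and $R$ depend continuously on $(y,e,h)$, uniformly in $v$.

Brouwer's theorem gives a fixed point of the map that projects $(y+Z_1,e+Z_2)$ onto $Q$. At this point $Z_1\ge0$ unless $y=v^B$, and $Z_1\le0$ unless $y=b$. The analogous conditions on $Z_2$ give $R(v)=v-c^L$ on $(a,e]$ and $R=R^E$ on $(e,b]$. Hence all decisions are optimal and (5) holds, provided that
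$$P(v)\ge R(v)\ \text{ on }S,\qquad P(v)<R(v)\ \text{ off }S. \tag{9}$$

*Step 2: when $h=0$, every fixed point has $\gamma:=y-R(y)>0$ and $v^B<y<b$.* If $y\le e$, then $\gamma=c^L>0$. If $y>e$, then $T=(a,y]$ and
$$\Phi(x)=W(x-m)\quad\text{for }x\ge y-c^L, \tag{10}$$
where $(W,m)$ belong to $w_y$. Suppose that $\gamma\le0$ in this case. Then $Z_1\le-kJ(y)$, which forces $y=v^B=m$. By (10), $\max\{P(s),y-c^L\}$ is at least the price (2) under $w_y$. Lemma 1 then gives $U(y)>y$, so $R(y)<y$, a contradiction.

If $y=v^B$, then (1) gives $\Phi(R(y))\le J(R(y))<0$. So $Z_1>0$, which is impossible.

If $y=b$, then $\Phi(x)=x-\mu$ for $x\ge b-c^L$, and $Z_1=(\alpha+k)\gamma-(1+k)\bar c$. We claim that $\gamma\le\bar c$, which gives the contradiction $Z_1<0$. The claim is clear if $c^L\le\bar c$. Otherwise $c^E\le\bar c$, and $x+k\Phi(x)>b$ for all $x>b-\bar c$. So no price exceeds $b-\bar c$. Then $U(b)\le b-\bar c$ and $R^E(b)\ge b-\bar c$, as claimed.

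*Step 3: strict margins when $h=0$.* By Step 2, $Z_1=0$, that is, $k\Phi(R(y))=\alpha\gamma>0$. With $\tau=\min\{\sup T,x+c^L\}$,
$$\Phi(x)=r(x-\mu)+pG(\tau)\big(x-\mathbb E[v\mid v\le\tau]\big).$$
For log-concave $g$, the function $\tau-\mathbb E[v\mid v\le\tau]$ is nondecreasing (Bagnoli and Bergstrom 2005). So the last factor is nondecreasing in $x$. It is positive whenever $\Phi(x)>0$, because $\mathbb E[v\mid v\le\tau]\le\mu$. Thus $\Phi$ is increasing from any point at which it is positive. Since $R$ is increasing and $v-R(v)$ is nonincreasing,
$$v-R(v)-k\Phi(R(v))\ge(1-\alpha)\gamma\qquad\text{for }v\le y,$$
$$k\Phi(x)-r(v-x)\ge(\alpha-r)\gamma\qquad\text{for }v\ge y,\ x\ge R(v).$$

*Step 4: small $h>0$.* Choose a fixed point $(y_h,e_h)$ for each $h$. Any sequence $h\downarrow0$ has a subsequence along which these converge to a fixed point $(y,e)$ for $h=0$. By Step 3 and uniform convergence, there is $\delta>0$ such that, far enough along the subsequence,
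$$P_1(v)\ge R(v)+\delta\ \text{ for }v\le y+\delta,\qquad P_r(v)<R(v)\ \text{ for }v\ge y-\delta .$$
These inequalities imply (9). So the construction is an equilibrium for all small $h>0$. Its price jumps up at $y_h-h$ and down at $y_h$. The gap in $S$ has length $h$, so different values of $h$ give different outcomes. This proves part 1.

*Step 5: part 2.* If a limit in Step 4 has $y\le e$, then $R(y)=y-c^L$. Using the monotonicity from Step 3,
$$\alpha c^L=k\Phi_{(a,b)}(y-c^L)\le k\Phi_{(a,b)}(b-c^L)=(1+k)\bar c-kc^L .$$
When $c^L>\bar c$, this fails for $\alpha$ close to $1$. For such $\alpha$, every limit has $y>e$. Hence $T=S$ for small $h$, and $T$ has a gap.

*Step 6: part 3.* It suffices to show that every limit has $P_r(y)<y-c^L$. Indeed, the largest root is upper semicontinuous, so this inequality persists for small $h$ and for signals near $y$. Types just below $y_h$ then disclose late after signals just above $y_h$, and the late threshold jumps at $y_h$ with the price.

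Suppose instead that $P_r(y)\ge y-c^L$. By (10), $P_1(y)-P_r(y)=(\lambda_1-\lambda_r)(y-m)$, and $Z_1=0$ gives $y-m>\gamma$. Since $R(y)=R^E(y)$ and $U(y)\ge y-c^L$, we have $q\gamma\ge c^E-(1-q)c^L$. So $\gamma\ge\bar c/2$ when both costs are near $\bar c$. Also $\lambda_1-\lambda_r\ge kpr/(1+k)^2$. Thus $P_1(y)-P_r(y)\ge2\beta$ for some $\beta\in(0,\bar c/2)$ that does not depend on the costs or on $\alpha$.

By (10), $P(s)\ge y-c^L+\beta$ on $[y-\beta,y]$. The inequality $R^E(y)\ge y-c^L$ now gives
$$c^L-c^E\ge(1-q)\big(U(y)-y+c^L\big)\ge(1-q)\beta\,\big(G(y)-G(y-\beta)\big).$$
The right side is bounded away from zero for $y\in[v^B,b]$. This is a contradiction when both costs are close enough to $\bar c$. ∎

**Proof of Proposition 5:** We use the conventions and lemmas of Appendix B. With $\bar P$ and $K$ defined as before,
$$D(v)=q\,\mathbb E P(v+\eta\varepsilon)+(1-q)\bar P-v .$$
For small $\eta$, Lemma B.1 gives $|P(s)|\le C+|s|$, so $D$ is continuous. The same lemma gives, uniformly in $v$,
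$$D(v)\le K-(1-q)(v-m)+o(1)\ \ (v\ge m),\qquad D(v)\ge K-(1-q)(v-m)-o(1)\ \ (v\le m). \tag{11}$$
It also gives, uniformly on compact subsets of $(a,b)$,
$$D(v)=K-\big(1-q\Lambda(v)\big)(v-m)+o(1),\qquad \Lambda(v)=\mathbb E\,\lambda\big(u(v+\eta\varepsilon)\big). \tag{12}$$

*Step 1: existence.* Fix a small $\eta$. The strategies form a convex, compact, metrizable subset of $L^\infty(G)$ with the weak-* topology. By (6), each $P(s)$ is continuous in $w$. By dominated convergence, $w\mapsto D$ is continuous into $L^1(G)$. So the correspondence $w\mapsto\arg\max_{\tilde w}\int\tilde wD\,dG$ has a closed graph and nonempty convex values. On a compact convex subset of a locally convex Hausdorff space, such a correspondence has a fixed point (Glicksberg 1952). Changing the fixed point on a null set leaves (6) unaffected and makes every type's action optimal.

*Step 2: $K$ stays positive.* Take any sequence of equilibria with $\eta\to0$. Pass to a subsequence along which $(W,m,K)\to(W_0,m_0,K_0)$. For $\varphi\in L^1(\mathbb R)$,
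$$\Big|\int (u-w)\varphi\Big|\le\mathbb E\,\|\varphi(\cdot+\eta\varepsilon)-\varphi\|_1\to0 .$$
Taking $\varphi(s)=g(s)$ and $\varphi(s)=sg(s)$ shows that $\int u(s)(s-m)\,dG(s)\to0$. With Lemma B.1, this gives the analogue of (8):
$$\frac K{1-q}=\int\big(\lambda(u(s))-\lambda_ru(s)/r\big)(s-m)\,dG(s)+o(1). \tag{13}$$
Suppose $K_0\le0$. By (11), $u(s)\to r$ for each $s>m_0$. Then (13) gives $K_0\ge0$, so $K_0=0$. Now (11) gives $u(s)\to1$ for each $s<m_0$, and (13) gives $K_0>0$, a contradiction. Hence $K_0>0$.

*Step 3: convergence to $v^*$.* By Lemma B.1, $\bar P\le\mathbb E\max\{v,m_0\}+o(1)$, which is bounded away from $b$. So by (11), eventually $D>0$ on $(a,m]$ and $D<0$ beyond some fixed point of $(a,b)$. Let $t^-\le t^+$ be the smallest and largest zeros of $D$. They exceed $m$ and lie in a fixed compact set, and
$$w_{t^-}\le w\le w_{t^+}\quad\text{almost everywhere.}$$
By (7), $\Lambda(t^+)\le\lambda_*\le\Lambda(t^-)$. Evaluating (12) at the two zeros gives
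$$(1-q\lambda_*)(t^+-m)\le K+o(1)\le(1-q\lambda_*)(t^--m)+o(1).$$
Hence $t^-$ and $t^+$ converge to a common point $t$. Then $w$ and $u$ converge to $w_t$ away from $t$, so $(W_0,m_0,K_0)$ are the values generated by $w_t$ in the model without error. The last display shows that $t$ is a zero of (4) for $j=*$. Thus $t=v^*$.

The sequence was arbitrary, so the convergence is uniform over equilibria. By Lemma B.1, prices converge locally uniformly away from $v^*$ to the price (2) under $w_{v^*}$. That price increases below $v^*$ and jumps down at $v^*$. This proves part 1.

*Step 4: every equilibrium is a threshold rule.* Now let $g$ be continuously differentiable near $v^*$. Choose $\delta$ in Appendix B so small that $m+\lambda_1(v^*+2\delta-m)<v^*$ under $w_{v^*}$. For small $\eta$, every equilibrium then has $[t^-,t^+]\subset I$, and $P(s)<t^-$ whenever $|s-v^*|\le2\delta$.

Let $P^\pm$ be given by (6) with $w_{t^\pm}$ in place of $w$, keeping the equilibrium values of $W$ and $m$. By Lemma B.2, $P^-\le P\le P^+$ when $|s-v^*|\le2\delta$. For all other $s$, the same lemma gives $|P^\pm(s)-P(s)|\le C(1+|s|)(t^+-t^-)$. These other signals contribute $o(1)(t^+-t^-)$ to an expectation over $s=t^\pm+\eta\varepsilon$. Using $D(t^-)=D(t^+)=0$ and Lemma B.3,
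$$\begin{aligned}
t^+-t^-&=q\big[\mathbb EP(t^++\eta\varepsilon)-\mathbb EP(t^-+\eta\varepsilon)\big]\\
&\le q\big[X_\eta(t^+,W,m)-X_\eta(t^-,W,m)\big]+o(1)(t^+-t^-)\\
&=(q\lambda_*+o(1))(t^+-t^-).
\end{aligned}$$
Since $q\lambda_*<q<1$, we get $t^+=t^-$ for small $\eta$.

*Step 5: the threshold is unique.* Let $W_t$ and $m_t$ be the values of $W$ and $m$ under $w_t$. Both are continuously differentiable in $t$. An equilibrium threshold is a zero of
$$\Psi_\eta(t)=qX_\eta(t,W_t,m_t)+(1-q)Y_\eta(t,W_t,m_t)-t .$$
The function $\Psi_0$ is (4) with $j=*$. By Lemma 2, its derivative is below a negative constant on a neighborhood of $v^*$. By Lemma B.3, the Lipschitz constant of $\Psi_\eta-\Psi_0$ there tends to zero. So $\Psi_\eta$ is strictly decreasing on that neighborhood for small $\eta$. By Step 3, the neighborhood contains every equilibrium threshold. ∎

**Proof of Proposition 6:** First consider thresholds $t\in[2\eta,1]$. If $|s-t|<\eta$, then $w_tg$ is nonincreasing and nonconstant on $(s-\eta,s+\eta)$. So at $q=1$, formula (6) gives $P(s)<s$, and hence $D(t)<0$. By bounded convergence, the marginal type's gain $D(t)$ under $w_t$ is jointly continuous in $(t,q)\in[2\eta,1]\times[1/2,1]$. By compactness it is negative for all these $t$ when $q$ is close to $1$. Types just below $t$ then prefer to disclose.

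Next consider $t<2\eta$ and the type $v=4\eta$. Her veracious signals lie in $[3\eta,5\eta]$, and $w_tg$ is constant on $[2\eta,6\eta]$. At these signals $P(s)$ is a weighted average of $s$ and $m$. Since $m\ge v^B=\sqrt2-1>5\eta$, we get $P(s)\ge s$ there. At every signal, $P(s)\ge\min\{s,m\}-\eta$. Hence
$$\bar P\ge m-m^2/2-\eta>0.27>4\eta .$$
So $D(4\eta)\ge(1-q)(\bar P-4\eta)>0$, and this type prefers to withhold. ∎

## B Technical Appendix

Throughout, $g$ satisfies the opening hypothesis of Proposition 5. We extend $w$ by $1$ to the left of $(a,b)$ and by $r$ to the right, and put $u=w*f_\eta$. By the minimum principle and its mirror image, all possible values of $m$ lie in a compact interval $M\subset(a,b)$.

In this appendix $(W,m)\in[r,1]\times M$ are *free parameters* in (6) and in $\lambda$, not tied to $w$. Constants $C$, and terms $o(1)$ as $\eta\to0$, are uniform in $w$, $W$ and $m$. We use the standard facts that a log-concave density is unimodal and is bounded by $Ce^{-|z|/C}$.

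### B.1 Preliminaries

**Lemma B.1.** *Uniformly on compact subsets of $(a,b)$,*
$$\Delta(s)=g(s)(u(s)+kW)+o(1),\qquad P(s)=m+\lambda(u(s))(s-m)+o(1).$$
*Uniformly on $\mathbb R$,*
$$\min\{s,m\}-o(1)\le P(s)\le\max\{s,m\}+o(1).$$

*Proof.* For $\varphi(v)=g(v)$ or $\varphi(v)=vg(v)$,
$$\Big|\int w(v)\varphi(v)f_\eta(s-v)\,dv-u(s)\varphi(s)\Big|\le\mathbb E|\varphi(s-\eta\varepsilon)-\varphi(s)| .$$
The right side tends to zero uniformly on compact subsets, because $\varphi$ is continuous on $(a,b)$ and grows at most linearly. This gives the first two claims.

We prove the upper bound; the lower bound is symmetric. The price is a weighted average of $m$ and the posterior mean $\hat v(s)$ given silence and a veracious signal. Log-concavity of $f$ gives the monotone likelihood ratio property, so $\hat v$ is nondecreasing where defined (Milgrom 1981). Also $\hat v(s)=s+o(1)$ on compact subsets.

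Fix $s_0\in(\max M,b)$. For $s\le m$ we have $\hat v(s)\le\hat v(m)=m+o(1)$. For $m\le s\le s_0$ we have $\hat v(s)=s+o(1)$. It remains to treat $s>s_0$. If $b<\infty$, then $P(s)\le b\le s+(b-s_0)$, and $s_0$ can be arbitrarily close to $b$. If $b=\infty$, choose $s_0$ so that $g$ is nonincreasing beyond it. Then
$$(P(s)-s)\Delta(s)\le\int(v-s)^+g(v)f_\eta(s-v)\,dv\le\eta\,g(s)\,\mathbb E|\varepsilon|,$$
and $\Delta(s)\ge krg(s)$ completes the proof. ∎

### B.2 Estimates for Uniqueness

Fix $\delta>0$ such that $g$ is continuously differentiable on $[v^*-3\delta,v^*+3\delta]\subset(a,b)$. Let $I=[v^*-\delta,v^*+\delta]$.

**Lemma B.2.** *Let $w$ and $\tilde w$ differ only on $[t,t']\subset I$. Let $P$ and $\tilde P$ be their prices at the same $(W,m)$, and let $\tilde\Delta$ be the denominator for $\tilde w$. Where $\tilde\Delta(s)>0$,*
$$\tilde P(s)-P(s)=\frac1{\tilde\Delta(s)}\int_t^{t'}(\tilde w(v)-w(v))(v-P(s))\,g(v)f_\eta(s-v)\,dv .$$
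*For small $\eta$, if $s$ is at distance at least $\delta/2$ from $[t,t']$, then $|\tilde P(s)-P(s)|\le C(1+|s|)(t'-t)$.*

*Proof.* The identity follows from (6) by subtraction. For small $\eta$, $f_\eta$ is nonincreasing on $[\delta/4,\infty)$. So if $v\in I$ and $s\ge v+\delta/2$,
$$\tilde\Delta(s)\ge r\,f_\eta(s-v)\big(G(v+\delta/4)-G(v)\big)\ge f_\eta(s-v)/C .$$
The case $s\le v-\delta/2$ is symmetric. Finally, $|v-P(s)|\le C(1+|s|)$ by Lemma B.1. ∎

Let $P_t$ be the price (6) for $(w_t,W,m)$, and define
$$X_\eta(t,W,m)=\mathbb EP_t(t+\eta\varepsilon),\qquad Y_\eta(t,W,m)=\int P_t\,dG,$$
$$X_0(t,W,m)=m+\lambda_*(t-m),\qquad Y_0(t,W,m)=m+\int\lambda(w_t(s))(s-m)\,dG(s).$$

**Lemma B.3.** *On $I\times[r,1]\times M$, the Lipschitz constants of $X_\eta-X_0$ and $Y_\eta-Y_0$ tend to zero as $\eta\to0$.*

*Proof.* We treat the variables one at a time.

*The variables $m$ and $W$.* From (6),
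$$\partial_mP_t(s)=\frac{kWg(s)}{\Delta(s)},\qquad \partial_WP_t(s)=\frac{kg(s)(m-P_t(s))}{\Delta(s)} .$$
Both are bounded by $C(1+|s|)$. By Lemma B.1, on compact subsets they equal $1-\lambda(u(s))+o(1)$ and $(\partial_W\lambda)(u(s))(s-m)+o(1)$. Integrate them against $f_\eta(s-t)$ using (7), or against $g(s)$ using $u\to w_t$. This gives the corresponding derivatives of $X_0$ and $Y_0$, up to a uniform $o(1)$.

*The variable $t$ in $Y_\eta$.* The price $P_t(s)$ is absolutely continuous in $t$, with derivative $pg(t)f_\eta(s-t)(t-P_t(s))/\Delta(s)$. Since $g/\Delta\le1/(kr)$, Fubini's theorem applies. With $s=t+\eta\varepsilon$, Lemma B.1 and (7) give
$$\partial_tY_\eta=pg(t)\,\mathbb E\left[\frac{(t-P_t(s))g(s)}{\Delta(s)}\right]=g(t)(t-m)\int_r^1\frac{1-\lambda(\omega)}{\omega+kW}\,d\omega+o(1).$$
The integrand is $\lambda'(\omega)$. So the main term is $g(t)(t-m)(\lambda_1-\lambda_r)=\partial_tY_0$.

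*The variable $t$ in $X_\eta$.* Let $\kappa(x)=f_\eta(x)\mathbf 1_{|x|>\delta}$. For small $\eta$ it is monotone on each of the half-lines $x>\delta$ and $x<-\delta$, and it is at most $C\eta^{-1}e^{-|x|/(C\eta)}$. Its total variation with weight $1+|x|$ therefore tends to zero. For $|\xi|\le2\delta$ we obtain
$$\int(1+|x|)\kappa(x)\,dx=o(1),\qquad \int(1+|x|)\,|\kappa(x+\xi)-\kappa(x)|\,dx=o(1)\,|\xi| . \tag{14}$$
Split the expectation as
$$X_\eta=\int P_t(s)\kappa(s-t)\,ds+\int_{|x|\le\delta}P_t(t+x)f_\eta(x)\,dx .$$
For $|t'-t|\le\delta/2$, the first integral changes by
$$\int P_{t'}(s)\big[\kappa(s-t')-\kappa(s-t)\big]ds+\int\big[P_{t'}(s)-P_t(s)\big]\kappa(s-t)\,ds .$$
This is $o(1)|t'-t|$ by (14) and Lemmas B.1 and B.2.

For the second integral, let $\chi(z)=r+p\mathbf 1_{z\le0}$ and $u_0=\chi*f_\eta$, so that $u(t+x)=u_0(x)$. Fix $|x|\le\delta$, and let $\varphi(v)$ be $g(v)$ or $(v-m)g(v)$. At $s=t+x$, the integrals in (6) equal
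$$A_\varphi(t)=\int_{|z|\le\delta}\chi(x-z)\varphi(t+x-z)f_\eta(z)\,dz+\int w_t(v)\varphi(v)\kappa(t+x-v)\,dv .$$
The second term has supremum and Lipschitz constant $o(1)$. This follows from (14), from $\sup\kappa\to0$, and from $|\varphi(v)|\le C(1+|v|)$. The first term can be differentiated under the integral. By uniform continuity of $\varphi'$, its derivative is $u_0(x)\varphi'(t+x)+o(1)$.

Thus $A_\varphi(t)-u_0(x)\varphi(t+x)$ tends to zero together with its Lipschitz constant in $t$, uniformly in $x$. The denominator in (6) is bounded away from zero here, so the same is true of
$$P_t(t+x)-m-\lambda(u_0(x))(t+x-m).$$
The difference quotients of the second integral therefore equal $\int_{|x|\le\delta}\lambda(u_0(x))f_\eta(x)\,dx+o(1)$. By (7) this is $\lambda_*+o(1)$, and $\lambda_*=\partial_tX_0$. ∎
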